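\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{Hotelling's Price Game Beyond the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies price competition when transport costs are proportional to Euclidean distance. On a line, an equilibrium in pure strategies fails to exist if the firms are close. On a disc, Economides (1986) established existence for two symmetrically placed firms. We prove that two firms with equal costs on a disc have exactly one pure price equilibrium at every pair of locations. We then allow any number of firms, with arbitrary costs, in an $m$-dimensional central section of a $d$-dimensional ball. An equilibrium always exists if and only if $d\ge m+2$. The sufficiency part, which extends to Gaussian and other populations, rests on a concavity inequality for the mass of an additively weighted Voronoi region as a function of its weight.
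\end{abstract}

\section{Introduction}

This paper examines the existence of price equilibria in Hotelling's model \cite{hotelling} when the market has more than one dimension. Firms at given locations post prices, and each consumer buys where price plus distance is lowest. The resulting market areas are additively weighted Voronoi regions, whose weights the firms set strategically.

On a line segment the model has a well-known defect. Two nearby firms in the interior have no equilibrium in pure strategies, because one of them gains by undercutting the other and serving the entire market \cite{dgt}. Much of the subsequent literature has therefore replaced distance with squared distance. Borders are then flat, and the theorem of Caplin and Nalebuff \cite{cn} gives existence for any number of firms in any dimension.

With distance itself, borders are hyperbolic and that theorem does not apply. Economides \cite{economides} found that a second dimension helps nonetheless: on a uniformly populated disc, demand is continuous and two symmetrically placed firms always have an equilibrium. To our knowledge, existence at arbitrary locations has remained open, and no counterpart of the Caplin--Nalebuff theorem has been available for Euclidean distance.

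We address both problems. Theorem~\ref{thm:disc} shows that a duopoly with equal costs on a disc has a unique pure price equilibrium wherever the firms are located. Profits need not be quasi-concave here, so the proof is quantitative. We compute the first two derivatives of a market area in closed form, and use them to exclude both undercutting and intermediate deviations.

Theorem~\ref{thm:many} gives existence for any number of firms with any marginal costs, provided that the population extends over two dimensions in which the firms do not differ. It covers uniform balls and spherical Gaussians, among other distributions. Theorem~\ref{thm:sharp} shows that, for the ball, one additional dimension is never enough.

\paragraph{Related literature.}
The closest work is \cite{economides}. Planar price competition with linear transport costs is also studied in \cite{hanjoul,mazalov} and, partly by simulation, in \cite{roncoroni}. On the line, existence is recovered in mixed strategies \cite{dm,op}. Hyperbolic market borders go back at least to Fetter \cite{fetter}. In \cite{ls}, their weights are determined by market clearing among price takers, and areas are differentiated by integrating along the moving border. We use a special case of that derivative formula.

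Our concavity inequality draws on three known devices. The first is the lifting of an additively weighted diagram to a family of cones \cite{aurenhammer}. The second is the Archimedean effect of two extra dimensions, exploited for unions of balls in \cite{bc}. The third is the quantile argument behind Busemann's theorem \cite{busemann,ball}. The passage from convexity of reciprocal demand to existence is that of \cite{cn}.

\paragraph{Structure of the paper.}
Section~\ref{sec:vor} states the concavity inequality, and Section~\ref{sec:model} defines the game. Sections~\ref{sec:two} and~\ref{sec:many} treat two firms and many firms, respectively. Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

\section{Additively Weighted Voronoi Regions}\label{sec:vor}

Let $s_1,\dots,s_n$ be distinct points of $\R^d$, and let $\varphi\ge0$ be a density with finite positive mass. For $p\in\R^n$, the \textbf{region} of $s_i$ and its \textbf{mass} are
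\[
\Omega_i(p)=\{x: |x-s_i|+p_i\le |x-s_j|+p_j \text{ for all } j\},\qquad D_i(p)=\int_{\Omega_i(p)}\varphi .
\]
If $d\ge2$, two regions overlap only within a hyperboloid, a hyperplane or a ray. Overlaps are thus null, and $D_i$ is continuous.

\begin{definition}\label{def:adm}
Let $L=\R^m\times\{0\}$, and let $y\in\R^m$ denote the first $m$ coordinates of $x$. The density is \emph{admissible for $L$} if
\[
\varphi(x)=\exp\bigl(-V(y,|x|^2)\bigr),
\]
where $V\colon\R^m\times\R\to(-\infty,+\infty]$ is convex, lower semicontinuous, and nondecreasing in its last argument.
\end{definition}

Uniform densities on balls and spherical Gaussians are admissible when their center lies in $L$. So are their products with a log-concave function of $y$. Moving the origin within $L$ preserves admissibility, since it changes $|x|^2$ by an affine function of $y$.

\begin{proposition}\label{prop:concave}
Suppose that $s_1,\dots,s_n\in L$, that $\varphi$ is admissible for $L$, and that $d\ge m+2$. Then $1/D_i(p)\in(0,+\infty]$ is a convex function of $p_i$.
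\end{proposition}

The proof is in Appendix~\ref{app:concave}.

\section{The Economic Model}\label{sec:model}

There are $n\ge2$ firms. Firm $i$ is located at $s_i$, has constant marginal cost $c_i\ge0$, and chooses a price $p_i\ge c_i$. Consumers are distributed with density $\varphi$ and buy one unit each. The transport rate is normalized to one, so firm $i$ earns
\[
\Pi_i(p)=(p_i-c_i)D_i(p).
\]
When $d=1$, indifferent consumers may be divided by any rule.

\begin{definition}
An \emph{equilibrium} is a price vector at which no firm can raise its profit by changing its own price.
\end{definition}

All equilibria of the price game are thus in pure strategies, and deviations of every size are allowed.

\section{Equilibrium With Two Firms on a Disc}\label{sec:two}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{thm:disc}
Let consumers be uniformly distributed on a disc. Let two firms with the same marginal cost occupy any two points of the closed disc, at distance $\ell>0$. Then there is exactly one equilibrium. Both markups lie in $(0,13\ell/8]$.
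\end{theorem}

The proof is in Appendix~\ref{app:main}; we introduce its ingredients here. Normalize the radius and the density to one and the cost to zero, and measure prices in units of $\ell$. When $p_1-p_2=\cos\theta$, denote the area served by firm 1 by $A(\theta)$. It increases from $A(0)=0$ to $A(\pi)=\pi$. On $(0,\pi)$ it is smooth, and $w=A'>0$ (see Appendix~\ref{app:border}). Put
\[
\kappa=\cot\theta,\quad t=\tan\frac\theta2,\quad v=\frac{w'}{w},\quad h=\frac wA,\quad H=\frac{w}{\pi-A}.
\]
Against a rival's price $p$, firm 1 earns $(p+\cos\theta)A(\theta)$. The derivative of this profit is $w(p-\psi)$, where
\begin{equation}\label{eq:psi}
\psi=\frac{\sin\theta}{h}-\cos\theta,\qquad \psi'=\sin\theta\Bigl(2-\frac{v-\kappa}{h}\Bigr).
\end{equation}
Undercutting yields $\pi(p-1)$. The advantage of a critical point over undercutting is therefore $U=(\psi+\cos\theta)A-\pi(\psi-1)$. Direct computation gives
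\begin{equation}\label{eq:U}
U'=-(\pi-A)\psi',\qquad U\ge0\iff h+H\ge t,\qquad \psi\le1\implies U>0 .
\end{equation}

The argument has two steps. Proposition~\ref{prop:cand} shows that neither firm gains by undercutting at a solution of the first-order conditions. Proposition~\ref{prop:soc} shows that $U\ge0$ implies $\psi'>0$ over the relevant range of prices. By \eqref{eq:U}, a firm then has at most one critical point that is as good as undercutting.

\subsection{Discussion}

Theorem~\ref{thm:disc} gives Hotelling's location-then-price game on the disc a well-defined payoff at every pair of locations, with zero profits when they coincide. These payoffs are continuous. At distinct locations, limits of equilibria are equilibria, and uniqueness applies. At coincident locations, the bound on markups applies. By Glicksberg's theorem \cite{glicksberg}, there is a subgame-perfect equilibrium with pure prices in every subgame and possibly mixed locations. Choosing the same point is never an equilibrium, since moving away yields a positive profit.

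\section{Equilibrium With Many Firms}\label{sec:many}

\subsection{Existence}

\begin{theorem}\label{thm:many}
Under the assumptions of Proposition~\ref{prop:concave}, an equilibrium exists for every $n\ge2$ and all marginal costs. It is unique if there are two firms with equal costs.
\end{theorem}

For a uniform ball or a spherical Gaussian, one can take $L$ to be the affine span of the firms and the center. Any $n$ firms therefore have an equilibrium, whatever their locations, once $d\ge n+2$. In three dimensions, the same holds for any number of firms on a line through the center.

\subsection{The Role of Dimension}

\begin{theorem}\label{thm:sharp}
Let consumers be uniformly distributed on the unit ball of $\R^d$, and let $L$ be a linear subspace of dimension $m\ge1$. If $d\le m+1$, there are $4m-2$ distinct locations in $L$, inside the ball, and marginal costs for which no equilibrium exists. If $d=m$, the costs can be taken equal.
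\end{theorem}

Setting $d=2$ shows that Theorem~\ref{thm:disc} extends neither to two firms with unequal costs nor to six firms with equal costs.

\section{Conclusions}\label{sec:concl}

The nonexistence of equilibrium in Hotelling's duopoly disappears at all locations when the segment is replaced by a disc. For arbitrary firms in a ball, existence is guaranteed exactly when the market has two dimensions to spare. Among balls, the one case of equal-cost duopoly that we have not decided is dimension three with the firms not on a common diameter. We also have not determined the equilibrium locations of the two-stage game.

\appendix

\section{Intermediate Results and Proofs}

\subsection{The Border Between Two Firms on a Disc}\label{app:border}

Place the firms at $s_1=(f,0)$ and $s_2=(-f,0)$, where $f=\ell/2$, and let $o$ be the center of the disc. We use the conformal coordinates
\[
z=f\cosh(\sigma+i\theta),\qquad \sigma\in\R,\quad 0<\theta<\pi .
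\]
The distances to the firms are $r_{1,2}=f(\cosh\sigma\mp\cos\theta)$, so borders are curves of constant $\theta$. Moreover,
\[
z_\theta=iz_\sigma,\qquad z_{\sigma\sigma}=z,\qquad |z_\sigma|^2=f^2(\sinh^2\sigma+\sin^2\theta).
\]

Let $z$ lie on the circle, with outer normal $\mathbf n$. Since $s_j$ is in the disc, $(z-s_j)\cdot\mathbf n\ge r_j^2/2$. Divide by $r_j$, add the two inequalities, and use $\nabla(r_1+r_2)=2f\sinh\sigma\,z_\sigma/|z_\sigma|^2$. The result is
\begin{equation}\label{eq:trans}
|z_\sigma|^2\le2\tanh\sigma\;(z_\sigma\cdot\mathbf n).
\end{equation}
Each border thus crosses the circle transversally, and outward as $|\sigma|$ grows. Its vertex is interior, so there are exactly two crossings, $\sigma_-<0<\sigma_+$, and they depend smoothly on $\theta$. Changing variables gives the border integral (compare \cite[Lemma B.1]{ls})
\begin{equation}\label{eq:w}
w=\int_{\sigma_-}^{\sigma_+}|z_\sigma|^2\,d\sigma .
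\end{equation}

For the rest of this subsection, let $\theta\le\pi/2$, so that $\kappa\ge0$. Write $\sigma_\pm=\sigma_0\pm\delta$, and let $2\beta$ be the length of the arc of the circle served by firm 1. Define
\begin{gather*}
k=\cot\beta,\qquad C(\beta)=\frac{\beta-\sin\beta\cos\beta}{\sin^2\beta},\qquad T=\coth\delta,\qquad g=T-\frac{\delta}{\sinh^2\delta},\\
\lambda=\frac{\sin^2\theta}{\sinh^2\sigma_0+\sin^2\theta},\qquad y=\lambda\kappa,\qquad \omega=gy,\qquad \mu=\lambda(\kappa^2-1).
\end{gather*}
Here $T>1$, $g>0$ and $0<\lambda\le1$. Since $T\delta\ge1$, we have $gT=T^2-T\delta(T^2-1)\le1$. In particular $0\le\omega\le y\le\kappa$.

For $k\ge0$, the Cauchy--Schwarz inequality gives
\[
\frac C2+k=\frac{1}{\sin^2\beta}\int_0^{\sin\beta}\sqrt{1-x^2}\,dx\le\sqrt{k^2+2/3},
\]
that is,
\begin{equation}\label{eq:cap}
Ck+C^2/4\le2/3 .
\end{equation}

\begin{lemma}\label{lem:form}
There is a real number $q$ with $q^2+y^2=1+\mu$ such that, setting
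\[
N=T^2+q^2+y^2,\qquad P=T+yk,\qquad u_\pm=\frac{N\pm2Tq}{P\pm q},
\]
the following hold.
\begin{enumerate}[$i.$]
\item $A=(C+\omega)\sin^2\beta$, $w=W\sin^2\beta$ and $w'=W_1\sin^2\beta$, where
\[
W=2T+g\mu,\qquad W_1=4y(T-g)+\sum_\pm u_\pm\bigl((T\pm q)k-y\bigr).
\]
\item $P\pm q>0$ and $0<u_\pm\le2$. Hence $N\le2P$, which reads $(T-1)^2+\mu\le2yk$. If $\kappa>0$, then $\kappa^2-1<2\kappa k$, that is, $\beta<2\theta$.
\item $T^2\le2+k^2$. If firm 1 is at least as close to $o$ as firm 2, then $k\le T\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0$ and $z_0'$ be the values of $z$ and $z_\sigma$ at $\sigma_0$. Put $E=|z_0'|^2$, $e=z_0'/\sqrt E$ and $\nu=-ie$. Then
\[
z_0\cdot\nu=f^2\sin\theta\cos\theta/\sqrt E=y\sqrt E,\qquad |z_0|^2=E+f^2\cos2\theta=E(1+\mu).
\]
We define $q$ by $z_0=\sqrt E(qe+y\nu)$.

The endpoints of the border are $\cosh\delta\,z_0\pm\sinh\delta\,z_0'$, so $\sin\beta=\sqrt E\sinh\delta$. Firm 1's arc lies on the side of their chord to which $\nu$ points. At the two endpoints, therefore,
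\[
\mathbf n=\pm\sin\beta\,e+\cos\beta\,\nu,\qquad z_\sigma=\sin\beta\,\bigl((T\pm q)e\pm y\nu\bigr).
\]
It follows that $\pm z_\sigma\cdot\mathbf n=(P\pm q)\sin^2\beta$ and $|z_\sigma|^2=(N\pm2Tq)\sin^2\beta$. Part $ii$ now follows from \eqref{eq:trans}.

The circular segment has area $C\sin^2\beta$. The segment between the chord and the hyperbola has area
\[
f^2\sin\theta\cos\theta\,(\sinh\delta\cosh\delta-\delta)=\omega\sin^2\beta .
\]
Integrating \eqref{eq:w} gives
\[
w=2E\sinh\delta\cosh\delta+E\mu(\sinh\delta\cosh\delta-\delta)=W\sin^2\beta .
\]
In the derivative of \eqref{eq:w}, the integrand contributes $2\delta f^2\sin2\theta=4y(T-g)\sin^2\beta$. The endpoints satisfy $(\sigma_\pm'z_\sigma+iz_\sigma)\cdot\mathbf n=0$, whence $\pm\sigma_\pm'=((T\pm q)k-y)/(P\pm q)$. This proves part $i$.

Finally, $o=\cosh\delta\,z_0-\cos\beta\,\nu$. Its first coordinate is $f\cosh\sigma_0\sinh\delta\sin\theta\,(T\kappa-k)$, which gives the last claim. Both firms are in the disc, so $|o|^2+f^2\le1$. After division by $\sin^2\beta$, this becomes
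\[
T^2-1\le\lambda\bigl(1+2T\kappa k-(2T^2-1)\kappa^2\bigr)\le1+k^2.\qedhere
\]
\end{proof}

When $\kappa\le1$, we have $-1\le\mu\le0$, and hence
\begin{equation}\label{eq:Wlow}
W\ge T(2+\mu)\ge T\bigl(1+\max\{q^2,\kappa^2\}\bigr).
\end{equation}

\begin{lemma}\label{lem:bounds}
The following bounds hold.
\begin{enumerate}[$i.$]
\item $W_1-\kappa W\le2k(T^2+q^2)$.
\item $1+\omega k>0$ and $v\ge-2\max\{\omega-Tk,0\}/(1+\omega k)$.
\item If $\kappa>0$, then $W_1\ge(3\kappa-\kappa^{-1})W-(3\kappa^2+\kappa^{-2})\omega-4\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in the formula for $W_1$ equals
\[
\Sigma=2kN-y(1+k^2)(u_++u_-).
\]

\emph{Part $i$.} By Cauchy--Schwarz, $u_++u_-\ge2(T^2+y^2)/P$. Thus
\[
\Sigma\le2kq^2+\frac{2(T^2+y^2)(Tk-y)}{P}=2kq^2+2T(Tk-y)-\frac{2y(Tk-y)^2}{P}.
\]
So $W_1\le2k(T^2+q^2)+2Ty-4\omega$. On the other hand, $\kappa W=2T\kappa+\omega(\kappa^2-1)\ge2Ty-\omega$.

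\emph{Part $ii$.} We have $2yk\ge\mu\ge-1$, so $1+\omega k>0$. Let $u=N/P\le2$. From
\[
2N=P(u_++u_-)+q(u_+-u_-),\qquad q(u_+-u_-)=\frac{2q^2(2TP-N)}{P^2-q^2}\ge0,
\]
we get $u_++u_-\le2u$. Hence $\Sigma\ge2u(Tk-y)$. Since $4y(T-g)\ge2u(y-\omega)$, it follows that $W_1\ge2u(Tk-\omega)$.

It remains to show that $u(1+\omega k)\le W$ when $Tk<\omega$. If $uyk\le\mu$, then $u(1+\omega k)\le2+g\mu\le W$. Otherwise, note that $Tk<y$ gives $N\ge TP$, so $u\ge T$. Then
\[
u(1+\omega k)=N-u(T-1)-(1-g)uyk\le1+T+g\mu\le W .
\]

\emph{Part $iii$.} We can also write $y\Sigma=\sum_\pm(N\pm2Tq)(T\pm q-u_\pm)$. Using $u_\pm\le2$, we find
\[
yW_1\ge2(T-1)(T^2-T+2)+(6T-4)\mu-4gy^2 .
\]
Now $T^2-T+2\ge2$, $y\le\kappa$ and $\mu=y(\kappa-\kappa^{-1})$. Therefore $W_1\ge2T(3\kappa-\kappa^{-1})-4\kappa-4\omega$. Substitute $2T=W-\omega(\kappa-\kappa^{-1})$.
\end{proof}

\subsection{Undercutting}

\begin{proposition}\label{prop:cand}
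Suppose that $\theta\le\pi/2$ and $2A-\pi=\kappa w$. Then
\[
h+H\ge\frac1t\qquad\text{and}\qquad\frac12\le\frac{\sin\theta}{h}\le\frac{13}{8}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a lower bound on $w$.} The hypothesis reads
\[
2\beta-\pi-\sin2\beta=\kappa(W-2\lambda g)\sin^2\beta .
\]
The left-hand side has the sign of $-k$, and its modulus is at least $2|\sin2\beta|=4|k|\sin^2\beta$. Hence $4|k|\le\kappa|W-2\lambda g|$. If $\kappa>1$, then $W>2\lambda g$ and $k<0$, contrary to Lemma~\ref{lem:form}.$ii$. So $\kappa\le1$. We claim that
\begin{equation}\label{eq:wlow}
w=\frac{W}{1+k^2}\ge\frac{80}{81}\min\Bigl\{1+\kappa^2,\frac32\Bigr\}.
\end{equation}

Write $x=\kappa^2$. Suppose first that $W\le2\lambda g$. Since $W\ge1+x$, we get $k^2\le x(1-x)^2/16\le1/108$, and \eqref{eq:wlow} follows.

Suppose next that $W>2\lambda g$. Then $W\ge2-\lambda g(1-x)$ yields $W\ge4/(3-x)$. Also $k\le0$, so $(T-1)^2\le1$ and $W\le4$. The function $W\mapsto16W/(16+xW^2)$ increases on $[0,4]$. Consequently,
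\[
w\ge\frac{16W}{16+xW^2}\ge\frac{4(3-x)}{9-5x+x^2}.
\]
This gives \eqref{eq:wlow}. For $x\le1/2$ the required inequality is $(1-2x)(63-35x+10x^2)\ge0$, and for $x\ge1/2$ it is $(2x-1)(9-5x)\ge0$.

\emph{Step 2: the first inequality.} We have $4A(\pi-A)=\pi^2-\kappa^2w^2$. So $h+H\ge1/t$ is equivalent to
\[
wM\ge\pi,\qquad M=2t+\sqrt{4t^2+\kappa^2},\qquad t=\sqrt{1+\kappa^2}-\kappa .
\]
By Cauchy--Schwarz, $t\ge(12-8\kappa)/13$ and
\[
M\ge\frac{144t+12\kappa}{37}\ge\frac{1728-1000\kappa}{481}.
\]
The cubic $(1+\kappa^2)(1728-1000\kappa)$ is decreasing, as its derivative has negative discriminant. It exceeds $1531$ at $\kappa=1/\sqrt2$. For $\kappa^2\le1/2$, therefore, $wM>\frac{80}{81}\cdot\frac{1531}{481}>\pi$.

The function $M$ is convex in $\kappa$, with $M'(1)<0$ and $M(1)>17/8$. For $1/2\le\kappa^2\le1$, therefore, $wM>\frac{40}{27}\cdot\frac{17}{8}>\pi$.

\emph{Step 3: the price.} We have
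\[
\frac{\sin\theta}{h}=\frac{\pi}{2w}\sin\theta+\frac12\cos\theta .
\]
This is at least $1/2$, because $w\le2\sqrt{2+k^2}/(1+k^2)<\pi$. If $\kappa^2\ge1/2$, it is less than $1.07+0.5$ by \eqref{eq:wlow}. Otherwise $\cos^2\theta\le1/3$, and \eqref{eq:wlow} bounds it by
\[
1.591\sin^3\theta+\tfrac12\cos\theta\le1.591\bigl(1-\tfrac43\cos^2\theta\bigr)+\tfrac12\cos\theta<1.621.\qedhere
\]
\end{proof}

\subsection{Intermediate Deviations}

\begin{proposition}\label{prop:soc}
Let $\theta\in(0,\pi)$ satisfy $U\ge0$ and $0<\psi\le13/8$. Suppose that either $\psi\ge1/2$, or firm 1 is at least as close to $o$ as firm 2. Then $\psi'(\theta)>0$.
\end{proposition}

\begin{proof}
\textbf{i) The firm has the higher price: $\theta\le\pi/2$.}

By \eqref{eq:psi} and Lemma~\ref{lem:bounds}.$i$, it suffices to prove
\begin{equation}\label{eq:goal1}
(Ck+\omega k)(T^2+q^2)<W^2 .
\end{equation}
We may assume $k>0$. Then $Ck<2/3$ and $C<2$ by \eqref{eq:cap}.

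Let $\kappa\le1$. By \eqref{eq:Wlow}, $W^2\ge(T^2+q^2)(1+\kappa^2)$, so it is enough that $\omega k\le1/3+\kappa^2$. If firm 1 is the closer firm, then $\omega k\le gT\kappa^2\le\kappa^2$. If instead $\psi\ge1/2$, then $C+\omega\ge(\kappa+1/2)W$, so $C\ge W/2\ge(1+\kappa^2)/2$. In that case
\[
\omega k\le\frac{4\kappa}{3(1+\kappa^2)}\le\frac13+\kappa^2,
\]
where the last step follows from $4\kappa\le1+4\kappa^2$.

Let $\kappa>1$. The condition $\psi>0$ says that $C>\kappa\bigl(2T+\lambda g(\kappa^2-2)\bigr)$. Since $C<2$, this forces $\kappa^2<2$ and $C>\kappa\ge\omega$. Also $q^2\le1+\mu\le\kappa^2$. The left-hand side of \eqref{eq:goal1} is thus less than $\frac43(T^2+2)\le4T^2\le W^2$.

\medskip
\textbf{ii) The firm has the lower price: $\theta>\pi/2$.}

Exchange the labels of the firms, so that the new angle satisfies $\theta<\pi/2$. In the new notation, the hypotheses give
\begin{equation}\label{eq:hyp}
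h+H\ge\frac1t=\kappa+\sqrt{1+\kappa^2},\qquad H\ge H_0:=\frac{1}{\frac{13}{8}\sqrt{1+\kappa^2}-\kappa},
\end{equation}
and we must show that $\kappa-v<2H$. There are three cases.

\emph{Case 1: $k<0$.} Here $\kappa<1$ by Lemma~\ref{lem:form}.$ii$. Put $K=-k$, $B=C(\pi-\beta)$ and $\tau=(\omega+K)/(1-\omega K)$. Then $1/H=(B-\omega)/W$, and $v\ge-2T\tau$ by Lemma~\ref{lem:bounds}.$ii$. Applying \eqref{eq:cap} to $\pi-\beta$ gives $B<2$ and
\[
(B-\omega)(\omega+K)-\tfrac23(1-\omega K)\le BK+\tfrac14B^2-\tfrac23\le0 .
\]
So $(B-\omega)\tau\le2/3$. With \eqref{eq:Wlow},
\[
\frac{\kappa-v}{H}\le\frac{(B-\omega)(\kappa+2\tau)}{1+\kappa^2}\le\frac{2\kappa+4/3}{1+\kappa^2}<2 .
\]

In the other two cases $k\ge0$, and we put $\tau=\max\{\omega-k,0\}/(1+\omega k)$. Then $\tau\le\kappa$, and $v\ge-2\tau$ by Lemma~\ref{lem:bounds}.$ii$. If $\tau>0$, then
\begin{equation}\label{eq:Alow}
\beta\ge\theta+\arctan\tau,\qquad A=\beta+\frac{\omega-k}{1+k^2}\ge\theta+\arctan\tau+\tau .
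\end{equation}

\emph{Case 2: $k\ge0$ and $\kappa\le1.3$.} We show that $2H>\kappa+2\tau$. The function $1/H_0$ is convex in $\kappa$. Its values at $0$, $1$ and $1.3$ give $2H_0>1.23$ on $[0,1]$ and $2H_0>1.464$ on $[1,1.3]$. This settles $\tau\le0.08$.

For $\tau\in[0.08,\kappa]$, use $H=(h+H)A/\pi\ge A/(\pi t)$ and \eqref{eq:Alow}. They reduce the claim to the positivity of the concave function
\[
\Phi(\tau)=\frac{2}{\pi t}(\theta+\arctan\tau+\tau)-2\tau-\kappa .
\]
At the right endpoint, $\Phi(\kappa)\ge(1+\kappa)(1+2\kappa/\pi)-3\kappa>0$. At the left endpoint, $1/t\ge9\kappa/4$ gives
\[
\Phi(0.08)\ge\frac{2\theta}{\pi t}-0.16-0.772\kappa .
\]
This is positive: $2\theta/(\pi t)$ decreases in $\theta$, so it is at least $1$ for $\kappa\le1$ and at least $1.207$ for $\kappa\ge1$.

\emph{Case 3: $\kappa\ge1.3$.} Since $\beta<2\theta$, \eqref{eq:Alow} gives $\tau<1/\kappa$. We are thus done if $H\ge\kappa/2+1/\kappa$. Moreover, $\kappa H_0$ increases in $\kappa$ and exceeds $0.95$ at $1.3$. It remains to consider
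\[
0.95/\kappa\le H\le\kappa/2+1/\kappa .
\]

Let $a=4\kappa$ and $b=3\kappa^2+\kappa^{-2}$. Lemma~\ref{lem:bounds}.$iii$ says that
\[
w'\ge(3\kappa-\kappa^{-1})w-bA-\bigl[a\sin^2\beta-b(\beta-\sin\beta\cos\beta)\bigr].
\]
The maximum of the bracket over $\beta$ is $a-b\arctan(a/b)$. Since $\arctan x\ge3x/(3+x^2)$ for $x\ge0$, this is at most
\[
\frac{a^3}{a^2+3b^2}\le\frac{64}{27\kappa+16\kappa^{-1}+18\kappa^{-3}}<1.16 .
\]
For the last step, the convex denominator lies above its tangent at $4/3$, and so exceeds $55.5$ for $\kappa\ge1.3$.

By \eqref{eq:hyp}, $h\ge t^{-1}-H>0$, and
\[
\frac1w=\frac1\pi\Bigl(\frac1h+\frac1H\Bigr)\le\frac{1}{\pi tH(t^{-1}-H)} .
\]
It follows that $(t^{-1}-H)(v+2H-\kappa)\ge\Psi(H)$, where
\[
\Psi(H)=(2H+2\kappa-\kappa^{-1})(t^{-1}-H)-b-\frac{1.16}{\pi tH}.
\]
The function $\Psi$ is concave, so we check the endpoints. Using $t^{-1}=2\kappa+t$ and $0.44\le\kappa t\le0.5$, we obtain
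\begin{align*}
\Psi(0.95/\kappa)&\ge0.222\kappa^2+0.585-1.459\kappa^{-2},\\
\Psi(\kappa/2+1/\kappa)&\ge1.5\kappa^2-0.61\kappa-0.18-1.56\kappa^{-2}.
\end{align*}
Both right-hand sides are positive at $\kappa=1.3$ and increase thereafter.
\end{proof}

\subsection{Convexity of Reciprocal Demand}\label{app:concave}

We use the Pr\'ekopa--Leindler inequality \cite{prekopa}. Let $\alpha_\pm>0$ sum to one, and let $F,F_\pm$ be nonnegative integrable functions on $\R^m$. If $F(\alpha_-y_-+\alpha_+y_+)\ge\prod_\pm F_\pm(y_\pm)^{\alpha_\pm}$ for all $y_\pm$, then $\int F\ge\prod_\pm(\int F_\pm)^{\alpha_\pm}$.

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Move $s_i$ to the origin, and write $p$ for $p_i$ and $D$ for $D_i$. Let $p^*=\max_{j\ne i}(p_j-|s_j|)$. Steps 1--3 prove convexity on $[p^*,\infty)$.

\emph{Step 1: slicing by distance.} Let $r=|x|$ and $\xi=r+p$. For $p\ge p^*$, we have $|x-s_j|\ge|s_j|-r\ge p_j-\xi$. The condition $|x-s_j|\ge\xi-p_j$ is then equivalent to its square, namely
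\begin{equation}\label{eq:lift}
|s_j|^2-p_j^2-2y\cdot s_j+2p_j\xi\ge\xi^2-r^2 .
\end{equation}
Up to a constant factor, which we drop, $D(p)=\int_0^\infty rG(p,r)\,dr$ with
\[
G(p,r)=\int(r^2-|y|^2)^{(d-m-2)/2}e^{-V(y,r^2)}\,dy .
\]
The integral runs over the $y$ with $|y|<r$ that satisfy \eqref{eq:lift} for all $j\ne i$. For fixed $p$, the constraints \eqref{eq:lift} are linear in $(y,r)$ and the integrand is log-concave. So $G(p,\cdot)$ is log-concave.

\emph{Step 2: averaging two slices.} By continuity it suffices to prove midpoint convexity. Subtract a constant from all prices so that the three prices are $-\epsilon,0,\epsilon$. Given radii $r_\pm>0$, set $\xi_\pm=r_\pm\pm\epsilon$ and $R_\pm=r_\pm\pm\epsilon/2$, and choose the weights
\[
\alpha_\pm=\frac12\quad\text{if }R_-\le R_+,\qquad \alpha_\pm=\frac{R_\mp}{R_-+R_+}\quad\text{if }R_->R_+ .
\]
Let $\langle\cdot\rangle$ denote the average with these weights, and put $r=\langle\xi_\pm\rangle$. Then
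\[
\langle\xi_\pm^2-r_\pm^2\rangle=2\epsilon(\alpha_+R_+-\alpha_-R_-)\ge0,\qquad \langle r_\pm\rangle\le r\le\langle r_\pm^2\rangle^{1/2}.
\]
Indeed, in the first case $r=\langle r_\pm\rangle$. In the second, $\alpha_+>\alpha_-$ and $r^2\le\langle\xi_\pm^2\rangle=\langle r_\pm^2\rangle$.

Let $y_\pm$ belong to the domains of integration of $G(\pm\epsilon,r_\pm)$, and put $y=\langle y_\pm\rangle$. Averaging \eqref{eq:lift} shows that $(y,r)$ satisfies it at price $0$, where its right-hand side vanishes. Furthermore,
\[
V(y,r^2)\le\langle V(y_\pm,r_\pm^2)\rangle,\qquad \sqrt{r^2-|y|^2}\ge\Bigl\langle\sqrt{r_\pm^2-|y_\pm|^2}\Bigr\rangle ,
\]
by Definition~\ref{def:adm} and by concavity on the cone $|y|\le r$. Since $d-m-2\ge0$, Pr\'ekopa--Leindler gives
\begin{equation}\label{eq:PL}
G(0,r)\ge\prod_\pm G(\pm\epsilon,r_\pm)^{\alpha_\pm}.
\end{equation}

\emph{Step 3: matching quantiles.} We may assume that $D_\pm=D(\pm\epsilon)>0$. For $u\in(0,1)$, let $r_\pm(u)$ be the $u$-quantile of the density $rG(\pm\epsilon,r)/D_\pm$. By log-concavity these functions are $C^1$, with
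\[
r_\pm r_\pm'\,G(\pm\epsilon,r_\pm)=D_\pm .
\]
The corresponding $r(u)$ is locally Lipschitz, and almost everywhere its derivative is that of the formula in force. We show that $r'>0$ and
\begin{equation}\label{eq:harm}
rr'G(0,r)\ge\frac{2}{1/D_-+1/D_+}.
\end{equation}
Integration over $u$ then proves midpoint convexity.

If $R_-\le R_+$, then $rr'\ge(r_-r_-'r_+r_+')^{1/2}$. By \eqref{eq:PL}, the left-hand side of \eqref{eq:harm} is at least $(D_-D_+)^{1/2}$, which suffices.

If $R_->R_+$, then $r_->\xi_+$ and $\xi_->r_+$. Differentiation gives $\partial r/\partial r_\pm=2\alpha_\pm\xi_\mp/(R_-+R_+)>0$. Thus
\[
rr'=\langle2\alpha_\pm\gamma_\pm r_\pm r_\pm'\rangle,\qquad \gamma_\pm=\frac{r\xi_\mp}{r_\pm R_\mp}.
\]
We have
\[
\frac r{\gamma_-}=r_--\frac{\epsilon r_-}{2\xi_+}\le R_-,\qquad \frac r{\gamma_+}=r_++\frac{\epsilon r_+}{2\xi_-}\le R_+,\qquad \langle R_\pm\rangle\le r .
\]
So $\langle1/\gamma_\pm\rangle\le1$, and hence $\prod_\pm\gamma_\pm^{\alpha_\pm}\ge1$. By \eqref{eq:PL} and the inequalities between weighted means,
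\[
rr'G(0,r)\ge\prod_\pm(2\alpha_\pm D_\pm)^{\alpha_\pm}\ge\Bigl\langle\frac1{2\alpha_\pm D_\pm}\Bigr\rangle^{-1},
\]
which is \eqref{eq:harm}.

\emph{Step 4: lower prices.} We use induction on the number of rivals; with none, $D$ is constant. Let $\tilde D$ be demand after removing a rival that attains $p^*$. Then $1/\tilde D$ is convex, and $1/D\ge1/\tilde D$ with equality on $(-\infty,p^*]$. So $1/D$ is convex on each side of $p^*$, and its slope cannot fall at $p^*$.
\end{proof}

\section{Proofs of the Main Theorems}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:disc}}

\begin{proof}
Let firm 1 be at least as close to the center as firm 2, so that $A(\pi/2)\ge\pi/2$. Either firm can earn a positive profit by charging $1/2$ more than its rival. Every equilibrium therefore has $0<\theta<\pi$ and satisfies the first-order conditions
\begin{equation}\label{eq:foc}
p_1=\frac{\sin\theta}{h},\qquad p_2=\frac{\sin\theta}{H},\qquad \chi(\theta):=\frac{(2A-\pi)\sin\theta}{w}-\cos\theta=0 .
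\end{equation}
The function $\chi$ is nonpositive where $A=\pi/2$, nonnegative at $\pi/2$, and positive on $(\pi/2,\pi)$. It thus has a zero, and all its zeros lie in $(0,\pi/2]$.

\emph{Existence.} Fix a zero and define prices by \eqref{eq:foc}. Proposition~\ref{prop:cand} gives $0<p_2\le p_1$, $1/2\le p_1\le13/8$, and $h+H\ge1/t\ge t$. The last inequalities say that $U\ge0$ for both firms.

Consider either firm, described by its own angle and its own functions $\psi$ and $U$. Let $p$ be the rival's price and $p_0=\min\{p,1\}$. Proposition~\ref{prop:soc} applies to firm 1 because it is the closer firm, and to firm 2 because $p_1\ge1/2$. With \eqref{eq:U}, it gives
\begin{equation}\label{eq:mono}
p_0\le\psi\le13/8\ \text{ and }\ U\ge0\quad\implies\quad\psi'>0\ \text{ and }\ U'<0 .
\end{equation}
Since $U>0$ wherever $\psi=p_0$, the function $\psi$ crosses the level $p_0$ only upward.

Suppose that $\psi(\theta)=p$ and $U(\theta)\ge0$, and move to the left from $\theta$. By \eqref{eq:mono}, $\psi$ falls and $U$ rises for as long as $\psi\ge p_0$. Once $\psi$ is below $p_0$, it stays there. Hence $\theta$ is the smallest solution of $\psi=p$. In other words, the candidate is the only critical point that is as profitable as undercutting.

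A maximizer of profit over $[0,\pi]$ is either such a critical point or the endpoint $\pi$, and the candidate is at least as good as that endpoint. Prices outside $[p-1,p+1]$ bring no gain. Both firms are therefore playing best replies.

\emph{Uniqueness.} At any zero of $\chi$ we have $0\le2A-\pi<A$, and $v-\kappa<2h$ by \eqref{eq:mono}. So
\[
\chi'=\sin\theta\Bigl(3-\frac{(2A-\pi)(v-\kappa)}{w}\Bigr)>0
\]
at every zero, and there can be only one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

\begin{proof}
Normalize total mass to one. For $\eta>0$, the set of own prices with $\Pi_i\ge\eta$ is $\{p_i-c_i\ge\eta/D_i\}$, an interval by Proposition~\ref{prop:concave}. Profits are thus continuous and quasi-concave in own price. Let $\ell$ be the largest distance between firms, and take $\bar p>\max_ic_i+6\ell$. By Kakutani's theorem, the game with prices restricted to $[c_i,\bar p]$ has an equilibrium.

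Suppose that firm $i$ could gain by a price above $\bar p$. Its demand there would be positive, so all rivals charge more than $\bar p-\ell$. Firm $i$ can then take the whole market at $\bar p-2\ell$, so its own price is at least that high. Some firm $j$ has a share of at most $1/2$ and earns at most $(\bar p-c_j)/2$. It would earn more by taking the whole market at $\bar p-3\ell$, a contradiction. This proves existence.

Now let $n=2$ with equal costs, and let $F(\Delta)$ be firm 1's share when $p_1-p_2=\Delta$. Both shares are positive in equilibrium. Indeed, a firm serving everyone can earn a positive profit, by continuity, so its price exceeds cost. It must then lose customers at every higher price, which means that its rival gains by a small price cut. If the rival is already at cost, a small price cut is unavailable, so we treat this corner separately. Say $F(\Delta)=1$ with $\Delta>0$; optimality gives $\Delta\ge\Delta'F(\Delta')$ for all $\Delta'>0$. At most one such corner can be an equilibrium, and we return to it below.

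Since $1/F$ and $1/(1-F)$ are both convex, $F$ is differentiable wherever $0<F<1$. At an equilibrium with positive shares, the first-order conditions give
\[
\Delta=\frac{2F-1}{|F'|}=\frac{2F-1}{F^2}\cdot\frac{F^2}{|F'|}.
\]
Where $F\ge1/2$, both factors are nonnegative and nonincreasing in $\Delta$. By symmetry, the right-hand side is nonpositive and nonincreasing where $F\le1/2$. There is therefore at most one equilibrium with positive shares.

Finally, a corner equilibrium at $\Delta$ excludes one with positive shares. Optimality at the corner makes the right derivative of $1/F$ at $\Delta$ at least $1/\Delta$. By convexity, $F^2/|F'|\le\Delta$ at any $\Delta'$ with $0<F(\Delta')<1$. The first-order condition would give $\Delta'\le\Delta$, whereas $F(\Delta')<1$ requires $\Delta'>\Delta$. So the equilibrium is unique whether or not the corner occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

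\begin{proof}
Let $L$ be spanned by $e_1,\dots,e_m$, and put $\ell=\epsilon^3$. For each of the $2m-1$ sites $s\in\{0,\pm\epsilon e_2,\dots,\pm\epsilon e_m\}$, place a pair of firms at $s\pm\ell e_1/2$. Firms 1 and 2 are those at $\ell e_1/2$ and $-\ell e_1/2$. All costs are zero, except that $c_1=3\ell/2$ when $d=m+1$. Suppose that equilibria exist along a sequence $\epsilon\to0$.

\emph{Step 1: the lower price $P$ in each pair is at most $5\ell$.} Suppose that $P>5\ell$. The pair's total demand $Q$ is positive, since a price of $3\ell$ would profitably attract the consumers within $\epsilon/3$ of its site. The member with the smaller demand, whose cost is $c$, earns at most $(P+\ell-c)Q/2$. By charging just under $P-\ell$, it would sell at least $Q$. Hence $P\le c+3\ell$, a contradiction.

\emph{Step 2: reduction to two firms.} Suppose that firm 1 or firm 2 charges $O(\ell)$. We have
\[
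|x\mp\epsilon e_j|-|x|=\frac{\epsilon(\epsilon\mp2x_j)}{|x\mp\epsilon e_j|+|x|}.
\]
By Step 1, the joint market of the two firms is thus contained between the two sets
\[
\{|x|\le1,\ |x_j|\le\epsilon/2\pm O(\epsilon^2)\text{ for }2\le j\le m\}.
\]
In particular, both equilibrium prices are eventually at most $8\ell$. Otherwise the cheaper firm could raise its price to $7\ell$ and keep a fraction $1-o(1)$ of its demand.

Measure prices in units of $\ell$, and pass to a subsequence along which $(p_1,p_2)$ converges. After rescaling $x_2,\dots,x_m$, dominated convergence identifies the limiting shares. The remaining coordinates $x'$ are uniform on a ball of dimension $d-m+1$, and a consumer prefers firm 1 when $x_1/|x'|>p_1-p_2$.

\emph{Step 3: $d=m$.} Here $x_1/|x'|=\pm1$ with equal probability. A firm with the strictly higher limiting price has a share of at most $1/2$, so limiting profits sum to at most $(p_1+p_2)/2$. But each firm can keep half of the market at a price arbitrarily close to its rival's plus one. Profits must then sum to at least $(p_1+p_2)/2+1$, a contradiction.

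\emph{Step 4: $d=m+1$.} Firm 1's limiting share is $\theta/\pi$ when $p_1-p_2=\cos\theta$. This is continuous in prices, so the limit is an equilibrium of the limiting game, with costs $3/2$ and $0$.

Firm 2 earns at least $3/4$, which it can secure by matching $p_1$. Hence $p_2\ge3/4$, and firm 1 can earn a positive profit slightly above its cost. Both first-order conditions therefore hold:
\[
p_1-\tfrac32=\theta\sin\theta,\qquad p_2=(\pi-\theta)\sin\theta .
\]
They imply $\cos\theta+(\pi-2\theta)\sin\theta=3/2$. The left-hand side is below $3/2$ at $\pi/3$, decreases on $[\pi/3,\pi/2]$, and is negative afterwards. So $\theta<\pi/3$. Firm 2's gain from charging $p_1-1$ is then
\[
\sin\theta\Bigl(\frac{\theta(\pi-\theta)}{\pi}-\tan\frac\theta2\Bigr)>0,
\]
because $\tan(\theta/2)<2\theta/3$ on $(0,\pi/3)$. This is a contradiction.
\end{proof}

\end{document}
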